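\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1}\ }{\hfill$\Box$\bigskip}
\newcommand{\E}{\mathcal{E}}
\newcommand{\oG}{\overline{G}}
\newcommand{\om}{\overline{\mu}}

\begin{document}

\title{Conference graphs and energy problems of Nordhaus-Gaddum type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Write $s^{+}(G)$ for the sum of the squares of the positive adjacency
eigenvalues of a graph $G$, and write $\oG$ for its complement. We prove that
every graph of order $n\geq2$ satisfies
\[
s^{+}(G)+s^{+}(\oG)\geq(n-1)(3n-1-2\sqrt{n})/4,
\]
with equality precisely for conference graphs. This settles a conjecture of
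Elphick and Aouchiche. The bound is always within $O(n^{6/5})$ of the minimum,
and it can be raised by $\sqrt{n}/24$ for large $n\not\equiv1\pmod 4$.

We also obtain Nordhaus-Gaddum bounds, attained only by conference graphs, for
the positive $p$-energy when $p\geq2$, for the negative $p$-energy when
$1<p\leq2$, and for the sum of the $p$th powers of all singular values when
$p>0$, $p\neq2$ and $n\geq25$.
\end{abstract}

\section{Introduction}

Let $\mu_{1}(G)\geq\cdots\geq\mu_{n}(G)$ be the adjacency eigenvalues of a graph
$G$ of order $n$. For $p>0$, the \emph{positive} and \emph{negative
$p$-energies} of $G$ (see \cite{TLW}) are
\[
\E_{p}^{+}(G)=\sum_{\mu_{i}(G)>0}\mu_{i}(G)^{p}\quad\text{and}\quad
\E_{p}^{-}(G)=\sum_{\mu_{i}(G)<0}|\mu_{i}(G)|^{p}.
\]
We set $\E_{p}=\E_{p}^{+}+\E_{p}^{-}$, so that $\E_{1}$ is the usual graph
energy. The \emph{square energies} $s^{\pm}=\E_{2}^{\pm}$ were introduced by
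Wocjan and Elphick \cite{WoEl13} in order to bound the chromatic number, and
were studied further in \cite{EFGW16}.

Following Nordhaus and Gaddum \cite{NoGa56}, one asks how large and how small
the sum of the values of a parameter on $G$ and on its complement $\oG$ can be.
For individual eigenvalues this question is treated in
\cite{Ter11,NiYu14,AAA26}. For the square energy it was raised by Elphick and
Aouchiche \cite{ElAo17}. They observed that the sharp upper bound
$s^{+}(G)+s^{+}(\oG)\leq(n-1)^{2}$ would follow from the conjecture of
\cite{EFGW16} that both square energies of a connected graph are at least $n-1$.
Liu, Tang and Zhang \cite{LTZ26} have recently proved that conjecture. This
leaves the other half of the question:\medskip

\emph{How small is the function}
\[
m(n)=\min\left\{s^{+}(G)+s^{+}(\oG):v(G)=n\right\}?
\]

Elphick and Aouchiche proved that $m(n)>(n-1)^{2}/2$, and we know of no better
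lower bound in the literature. They also proposed an answer. Recall that a
\emph{conference graph} is a strongly regular graph with parameters
$(4t+1,2t,t-1,t)$, where $t\geq1$; the Paley graphs are examples. Throughout, let
\[
r=\frac{\sqrt{n}-1}{2}\quad\text{and}\quad
L(n)=\frac{(n-1)^{2}}{2}+(n-1)r^{2}=\frac{(n-1)(3n-1-2\sqrt{n})}{4}.
\]
A conference graph of order $n$ has the simple eigenvalue $(n-1)/2$ and the
eigenvalues $r$ and $-r-1$, each of multiplicity $(n-1)/2$. Its complement is
again a conference graph, so it satisfies $s^{+}(G)+s^{+}(\oG)=L(n)$.

\begin{conjecture}[Elphick and Aouchiche \cite{ElAo17}]
\label{con}Every graph $G$ of order $n$ satisfies
$s^{+}(G)+s^{+}(\oG)\geq L(n)$, and only conference graphs give equality.
\end{conjecture}

Our main result confirms this conjecture, apart from the trivial case $n=1$, in
which both sides vanish.

\begin{theorem}
\label{main}If $n\geq2$ and $G$ is a graph of order $n$, then
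\begin{equation}
s^{+}(G)+s^{+}(\oG)\geq\frac{(n-1)(3n-1-2\sqrt{n})}{4}. \label{in1}
\end{equation}
Equality holds if and only if $G$ is a conference graph.
\end{theorem}

The four square energies of $G$ and $\oG$ add up to $n(n-1)$, so (\ref{in1}) is
equivalent to
\begin{equation}
s^{-}(G)+s^{-}(\oG)\leq(n-1)(r+1)^{2}. \label{in2}
\end{equation}
The closest earlier result is due to Nikiforov and Yuan
\cite[Theorem 5]{NiYu14}: if $n>2k$, then
\begin{equation}
\sum_{i=1}^{k}\left(\mu_{n-i+1}^{2}(G)+\mu_{n-i+1}^{2}(\oG)\right)
\leq\left(\frac{n}{2}+k\right)^{2}. \label{ny}
\end{equation}
This bound is effective when $k=o(n)$. A conference graph, however, has
$k=(n-1)/2$ negative eigenvalues, and for this $k$ the right side of (\ref{ny})
is about four times that of (\ref{in2}).

The key idea of our proofs is taken from their proof of (\ref{ny}). They pair
$\mu_{i}(G)$ with $\mu_{n-i+2}(\oG)$ and note that the total slack in Weyl's
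inequalities for these pairs equals $\mu_{1}(G)+\mu_{1}(\oG)-(n-1)$. Any slack
therefore enlarges the two spectral radii, and this can be exploited in the trace
identity. That Weyl's inequalities might help with Conjecture \ref{con} was
already suggested in \cite{ElAo17}. We apply the idea to all $n-1$ pairs at once,
and compare each of them with the pair $(r,-r-1)$ by an estimate that loses
nothing at that pair.

Theorem \ref{main} extends to all increasing convex functions of the squared
eigenvalues.

\begin{theorem}
\label{convex}Let $f:[0,\infty)\rightarrow\mathbb{R}$ be convex and strictly
increasing, with $f(0)=0$. If $n\geq2$ and $G$ is a graph of order $n$, then
\[
\sum_{\mu_{i}(G)>0}f\left(\mu_{i}^{2}(G)\right)
+\sum_{\mu_{i}(\oG)>0}f\left(\mu_{i}^{2}(\oG)\right)
\geq2f\left(\frac{(n-1)^{2}}{4}\right)+(n-1)f(r^{2}).
\]
Equality holds if and only if $G$ is a conference graph.
\end{theorem}

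The choice $f(v)=v^{p/2}$ gives a bound for the positive $p$-energy.

\begin{corollary}
\label{pos}If $p\geq2$, $n\geq2$, and $G$ is a graph of order $n$, then
\[
\E_{p}^{+}(G)+\E_{p}^{+}(\oG)\geq2\left(\frac{n-1}{2}\right)^{p}+(n-1)r^{p},
\]
with equality exactly for conference graphs.
\end{corollary}

For the negative $p$-energy we have a bound on the other side of $p=2$.

\begin{theorem}
\label{neg}If $1<p\leq2$, $n\geq4$, and $G$ is a graph of order $n$, then
\[
\E_{p}^{-}(G)+\E_{p}^{-}(\oG)\leq(n-1)(r+1)^{p},
\]
with equality exactly for conference graphs.
\end{theorem}

The restriction at $p=2$ is needed in both statements. Indeed, for large even
$n$, the graph $K_{n/2,n/2}$ violates Corollary \ref{pos} for any fixed $p<2$,
and violates Theorem \ref{neg} for any fixed $p>2$.

In an earlier paper, Nikiforov and Yuan \cite{NiYu13} proved the bound
$\E_{1}(G)+\E_{1}(\oG)\leq(n-1)(1+\sqrt{n})$, which is also attained exactly by
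conference graphs. The next theorem extends it to every exponent other than $2$,
for which the sum is constant.

\begin{theorem}
\label{schatten}Let $n\geq25$, let $G$ be a graph of order $n$, and set
\[
C_{p}(n)=2\left(\frac{n-1}{2}\right)^{p}+(n-1)\left(r^{p}+(r+1)^{p}\right).
\]
Then
\begin{align*}
\E_{p}(G)+\E_{p}(\oG)&\leq C_{p}(n)\quad\text{if }0<p<2,\\
\E_{p}(G)+\E_{p}(\oG)&\geq C_{p}(n)\quad\text{if }p>2.
\end{align*}
In either case equality holds if and only if $G$ is a conference graph.
\end{theorem}

Conference graphs exist only for $n\equiv1\pmod 4$. In the other residue classes
we can go beyond Conjecture \ref{con}.

\begin{theorem}
\label{gap}If $n\not\equiv1\pmod 4$ and $n$ is sufficiently large, then
\[
m(n)\geq L(n)+\frac{\sqrt{n}}{24}.
\]
\end{theorem}

Finally, we bound $m(n)$ from above. Applied to Paley graphs with $k=1,2,3$, the
following result shows that the order $\sqrt{n}$ in Theorem \ref{gap} is attained
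infinitely often in each of the three residue classes.

\begin{theorem}
\label{upper}If $0\leq k\leq n-1$ and there is a conference graph of order
$n+k$, then
\[
m(n)\leq L(n)+\frac{k(2\sqrt{n}+k+2)}{4}.
\]
Moreover, as $n\rightarrow\infty$ through all integers,
\[
m(n)=\frac{3}{4}n^{2}-\frac{1}{2}n^{3/2}+O(n^{6/5}).
\]
\end{theorem}

\section{Proofs}

In this section $G$ is a graph of order $n\geq2$, and $A$ and $\overline{A}$ are
the adjacency matrices of $G$ and $\oG$. We write $e(G)$ for the number of edges
of $G$ and $J$ for the all ones matrix, and we abbreviate $\mu=\mu_{1}(G)$,
$\om=\mu_{1}(\oG)$ and $N=n-1$. Note that
\[
2r+1=\sqrt{n},\qquad r(r+1)=\frac{N}{4},\qquad r^{2}+(r+1)^{2}=\frac{n+1}{2}.
\]

\subsection{Pairs of eigenvalues}

For $i=2,\ldots,n$, let $x_{i}\geq y_{i}$ be the two numbers $\mu_{i}(G)$ and
$\mu_{n-i+2}(\oG)$. Since $A+\overline{A}=J-I$, Weyl's inequalities \cite{HoJo}
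give $x_{i}+y_{i}\leq-1$. In particular, $y_{i}<0$ and $|x_{i}|\leq|y_{i}|$. Set
\[
\delta_{i}=-1-x_{i}-y_{i}\geq0,\qquad\delta=\sum_{i=2}^{n}\delta_{i},\qquad
z_{i}=\max\{x_{i},0\},\qquad R=2(\mu^{2}+\om^{2})-N^{2}.
\]
From now on, sums over $i$ run from $2$ to $n$. Every positive eigenvalue of $G$
or $\oG$ occurs among $\mu,\om,z_{2},\ldots,z_{n}$, and the other members of this
list are zero. Hence
\begin{equation}
s^{+}(G)+s^{+}(\oG)-L(n)=\frac{R}{2}+\sum_{i}(z_{i}^{2}-r^{2}). \label{diff}
\end{equation}

The first lemma collects the facts used in the proof of (\ref{ny}) in
\cite{NiYu14}, in the form that we need.

\begin{lemma}
\label{basic}We have $\mu+\om=N+\delta$, $R\geq2N\delta$, $|y_{i}|\leq n/2$, and
\begin{equation}
\sum_{i}(x_{i}^{2}+y_{i}^{2})=\frac{N(n+1)}{2}-\frac{R}{2}. \label{trace}
\end{equation}
\end{lemma}

\begin{proof}
The first equality holds because $A$ and $\overline{A}$ have trace zero. It gives
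\begin{equation}
R=2N\delta+\delta^{2}+(\mu-\om)^{2}\geq2N\delta. \label{R}
\end{equation}
As $\mu\geq2e(G)/n$, for $j\geq2$ we have
\[
\mu_{j}^{2}(G)\leq2e(G)-\mu^{2}\leq2e(G)-\left(2e(G)/n\right)^{2}\leq n^{2}/4,
\]
and the same holds for $\oG$. Finally, (\ref{trace}) is a rearrangement of
$\operatorname{tr}A^{2}+\operatorname{tr}\overline{A}^{2}=nN$.
\end{proof}

All our cases of equality reduce to the following one.

\begin{lemma}
\label{equal}If $R=0$ and $z_{i}=r$ for every $i$, then $G$ is a conference
graph.
\end{lemma}

\begin{proof}
By (\ref{R}), we have $\delta=0$ and $\mu=\om=N/2$. The average degrees of $G$
and $\oG$ add up to $N$, so each equals the corresponding spectral radius. Thus
$G$ is regular of degree $N/2$.

As $r>0$ and $\delta_{i}=0$, every pair $(x_{i},y_{i})$ equals $(r,-r-1)$.
Therefore $A^{2}+A-(N/4)I$ vanishes on the orthogonal complement of the all ones
vector, and it multiplies that vector by $nN/4$. It follows that
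\[
A^{2}+A=\frac{N}{4}(I+J).
\]
So adjacent vertices have $N/4-1$ common neighbors and nonadjacent vertices have
$N/4$, as required.
\end{proof}

\subsection{A quantitative form of the main inequality}

Define
\[
X=\Big(\sum_{i}(z_{i}-r)^{2}\Big)^{1/2},\qquad
W=\sum_{i}\delta_{i}(2z_{i}+2+\delta_{i}),\qquad
\kappa=\frac{r}{\sqrt{n}}<\frac{1}{2}.
\]

\begin{lemma}
\label{key}We have
\begin{align}
s^{+}(G)+s^{+}(\oG)-L(n)
&\geq\frac{X^{2}}{\sqrt{n}}+(1-\kappa)\frac{R}{2}-\kappa W \label{k1}\\
&\geq\frac{X^{2}}{\sqrt{n}}+\frac{R}{4\sqrt{n}}. \label{k2}
\end{align}
\end{lemma}

\begin{proof}
For each $i$,
\[
x_{i}^{2}+y_{i}^{2}\leq z_{i}^{2}+(z_{i}+1+\delta_{i})^{2}
=z_{i}^{2}+(z_{i}+1)^{2}+\delta_{i}(2z_{i}+2+\delta_{i}).
\]
Indeed, this is an equality if $x_{i}\geq0$, and it reads
$x_{i}^{2}+y_{i}^{2}\leq(x_{i}+y_{i})^{2}$ if $x_{i}<0$. Summing and using
(\ref{trace}), we obtain
\begin{equation}
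\sum_{i}\left(z_{i}^{2}+(z_{i}+1)^{2}-\frac{n+1}{2}\right)\geq-\frac{R}{2}-W.
\label{sum}
\end{equation}
Since $z^{2}+(z+1)^{2}-(n+1)/2=2(z-r)(z+r+1)$, every real $z$ satisfies
\[
z^{2}-r^{2}=\kappa\left(z^{2}+(z+1)^{2}-\frac{n+1}{2}\right)
+\frac{(z-r)^{2}}{\sqrt{n}}.
\]
Substituting this identity in (\ref{diff}) and applying (\ref{sum}) gives
(\ref{k1}).

To prove (\ref{k2}), we first check that $2z_{i}+2+\delta_{i}\leq n$. If
$x_{i}\geq0$, the left side is $2|y_{i}|-\delta_{i}$, and Lemma \ref{basic}
applies. If $x_{i}<0$, it is $2+\delta_{i}$. The graphs $G$ and $\oG$ cannot both
have a vertex of degree $N$, so $\mu+\om\leq2N-1$ and
$\delta_{i}\leq\delta\leq n-2$.

Consequently $W\leq n\delta\leq nR/(2N)$, and
\[
(1-\kappa)\frac{R}{2}-\kappa W
\geq\frac{R}{2}\left(1-\kappa\,\frac{2n-1}{n-1}\right)
=\frac{R}{2}\cdot\frac{2\sqrt{n}+1}{2n+2\sqrt{n}}\geq\frac{R}{4\sqrt{n}},
\]
which proves (\ref{k2}).
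\end{proof}

\subsection{Proofs of the bounds}

Conference graphs give equality in Theorems \ref{main}, \ref{convex}, \ref{neg}
and \ref{schatten}, as their spectrum shows. It remains to prove the
inequalities and the necessity of this condition.\bigskip

\begin{proof}[Proof of Theorem \ref{main}]
Both terms in (\ref{k2}) are nonnegative, so (\ref{in1}) holds. Equality forces
$X=R=0$, and then $G$ is a conference graph by Lemma \ref{equal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{convex}]
Let $c$ be the slope of a supporting line of $f$ at $r^{2}$; then $c>0$. We have
\[
f(z_{i}^{2})\geq f(r^{2})+c(z_{i}^{2}-r^{2}).
\]
Since $N^{2}/4\geq r^{2}$ and $R\geq0$, convexity also gives
\[
f(\mu^{2})+f(\om^{2})\geq2f\left(\frac{N^{2}+R}{4}\right)
\geq2f\left(\frac{N^{2}}{4}\right)+\frac{cR}{2}.
\]
Adding these inequalities and using (\ref{diff}), we see that the left side in
Theorem \ref{convex} exceeds the right side by at least
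$c\,(s^{+}(G)+s^{+}(\oG)-L(n))$. Now apply Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{neg}]
We start with the inequality
\begin{equation}
\E_{1}^{-}(G)+\E_{1}^{-}(\oG)\leq N(r+1). \label{energy}
\end{equation}
This is the energy bound of \cite{NiYu13}; we include a short proof that covers
all $n\geq4$. We claim that
\[
x_{i}^{2}+y_{i}^{2}\geq\frac{n+1}{2}+2\sqrt{n}\,(z_{i}-r)+\delta_{i}.
\]
If $x_{i}\geq0$, the left side is at least $z_{i}^{2}+(z_{i}+1)^{2}+2\delta_{i}$,
and we use the tangent to $z^{2}+(z+1)^{2}$ at $z=r$. If $x_{i}<0$, the left side
is at least $(1+\delta_{i})^{2}/2\geq1/2+\delta_{i}$, while the right side is
$1/2+\sqrt{n}-n/2+\delta_{i}$. As $n\geq4$, the claim follows.

Summing over $i$ and using Lemma \ref{basic}, we get
\[
\sum_{i}(z_{i}-r)\leq-\frac{R/2+\delta}{2\sqrt{n}}
\leq-\frac{\sqrt{n}}{2}\,\delta\leq-\delta.
\]
The $i$th pair contributes exactly $z_{i}+1+\delta_{i}$ to the left side of
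(\ref{energy}), so (\ref{energy}) is proved.

Now H\"{o}lder's inequality, (\ref{energy}) and (\ref{in2}) give
\[
\E_{p}^{-}(G)+\E_{p}^{-}(\oG)
\leq\left(N(r+1)\right)^{2-p}\left(s^{-}(G)+s^{-}(\oG)\right)^{p-1}
\leq N(r+1)^{p}.
\]
Since $p>1$, equality here requires equality in (\ref{in2}), and so $G$ is a
conference graph.
\end{proof}

\begin{proof}[Proof of Theorem \ref{schatten}]
The assumption $n\geq25$ means that $r\geq2$. Let $g(v)=v^{p/2}$ if $p>2$, and
$g(v)=-v^{p/2}$ if $p<2$. In both cases $g$ is strictly convex on $[0,\infty)$.
For $z\geq1$, put
\[
c(z)=\frac{z\,g'(z^{2})+(z+1)\,g'((z+1)^{2})}{2z+1}.
\]
We first show that $c(z)$ is strictly increasing. With $q=p-2$, we have
\[
c(z)=\operatorname{sgn}(q)\,\frac{p}{2}\cdot\frac{z^{q+1}+(z+1)^{q+1}}{2z+1}.
\]
The derivative of the last fraction has the sign of
\[
q(2z+1)\left(z^{q}+(z+1)^{q}\right)-\left((z+1)^{q}-z^{q}\right).
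\]
By the mean value theorem, $(z+1)^{q}-z^{q}=q\xi^{q-1}$ for some
$\xi\in(z,z+1)$, and $\xi^{q-1}\leq\xi^{q}<z^{q}+(z+1)^{q}$. So the displayed
expression has the sign of $q$, and $c'(z)>0$.

Next, define
\[
h(v)=g(v)-c(r)v,\qquad\varphi(z)=h(z^{2})+h((z+1)^{2}),\qquad d=h'((r+1)^{2}).
\]
The function $h$ is strictly convex, and $rh'(r^{2})+(r+1)d=0$. Hence $d>0$ and
$-3d/2\leq h'(r^{2})<0$. In particular, $h$ is strictly decreasing on
$[0,r^{2}]$, and so $\varphi$ is strictly decreasing on $[0,r-1]$. For $z\geq1$
we have $\varphi'(z)=2(2z+1)(c(z)-c(r))$. As $r-1\geq1$, we conclude that $r$ is
the unique minimum point of $\varphi$ on $[0,\infty)$.

We claim that for every $i$,
\begin{equation}
h(x_{i}^{2})+h(y_{i}^{2})\geq\varphi(r)-dN\delta_{i}. \label{pair}
\end{equation}
Write $a=|x_{i}|$ and $b=|y_{i}|$, so that $a\leq b$. There are three cases.

\emph{Case 1: $b\geq a+1$.} Choose $z\geq0$ with $z^{2}+(z+1)^{2}=a^{2}+b^{2}$.
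Then $a\leq z<z+1\leq b$, and convexity gives
$h(a^{2})+h(b^{2})\geq\varphi(z)\geq\varphi(r)$. Both inequalities are equalities
only if $a=r$ and $b=r+1$.

\emph{Case 2: $b<a+1$ and $a\leq1$.} Here $b<a+1\leq r$, so
$h(a^{2})+h(b^{2})>\varphi(a)>\varphi(r)$.

\emph{Case 3: $b<a+1$ and $a>1$.} We must have $x_{i}<0$, for otherwise
$b-a=1+\delta_{i}$. Thus $\delta_{i}=a+b-1>1$. The minimum of $h$ is attained in
$[r^{2},(r+1)^{2}]$. This interval has length $\sqrt{n}$, and $|h'|\leq3d/2$ on
it. Therefore
\[
h(a^{2})+h(b^{2})\geq2\min h\geq\varphi(r)-\frac{3}{2}\,d\sqrt{n}
>\varphi(r)-dN\delta_{i}.
\]
This proves (\ref{pair}).

For the spectral radii, let $d_{1}=h'(N^{2}/4)$. Since $N/2>r+1$, we have
$d_{1}>d$, and by convexity
\[
h(\mu^{2})+h(\om^{2})\geq2h\left(\frac{N^{2}+R}{4}\right)
\geq2h\left(\frac{N^{2}}{4}\right)+\frac{d_{1}R}{2}.
\]
Adding (\ref{pair}) for all $i$ and using $N\delta\leq R/2$, we arrive at
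\[
h(\mu^{2})+h(\om^{2})+\sum_{i}\left(h(x_{i}^{2})+h(y_{i}^{2})\right)
\geq2h\left(\frac{N^{2}}{4}\right)+N\varphi(r)+(d_{1}-d)\frac{R}{2}.
\]
On each side the arguments of $h$ add up to $nN$. So we may replace $h$ by $g$
throughout, and both inequalities of the theorem follow.

If equality holds, then $R=0$, all $\delta_{i}$ vanish, and (\ref{pair}) is an
equality for every $i$. Hence $|x_{i}|=r$ and $|y_{i}|=r+1$. As
$x_{i}+y_{i}=-1$, we get $z_{i}=r$, and Lemma \ref{equal} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gap}]
Let $n\not\equiv1\pmod 4$ be large, and set $D=s^{+}(G)+s^{+}(\oG)-L(n)$. We may
assume that $D\leq\sqrt{n}/5$.

By (\ref{k2}), we have $X^{2}\leq n/5$ and $R\leq4n/5$, and so
$\delta\leq R/(2N)\leq1$. Since $n/5<r^{2}<n/4$, it follows that
$0<z_{i}<\sqrt{n}$; in particular $x_{i}=z_{i}$ for all $i$. Hence
\[
W\leq\delta(2\sqrt{n}+3)=O(R/\sqrt{n}).
\]
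Now (\ref{k1}) gives $D\geq R/5$, and therefore $R\leq\sqrt{n}$.

Let $S=A-\overline{A}$, let $\mathbf{e}$ be the all ones vector scaled to length
$1$, and put $P=I-\mathbf{e}\mathbf{e}^{T}$ and $T=PSP$. By the parallelogram
law,
\[
\Vert S\mathbf{e}\Vert^{2}=2\Vert A\mathbf{e}\Vert^{2}
+2\Vert\overline{A}\mathbf{e}\Vert^{2}-N^{2}\leq R.
\]
Writing $\Vert\cdot\Vert_{F}$ for the Frobenius norm, we deduce that
\begin{equation}
\Vert S-T\Vert_{F}^{2}=2\Vert S\mathbf{e}\Vert^{2}-(\mathbf{e}^{T}S\mathbf{e})^{2}
\leq2\sqrt{n}. \label{ST}
\end{equation}

Let $\theta_{2}\geq\cdots\geq\theta_{n}$ be the eigenvalues of $T$ on
$\mathbf{e}^{\perp}$. The compressions of $A$ and $\overline{A}$ to this
hyperplane are $(T-I)/2$ and $(-T-I)/2$. By Cauchy interlacing,
\[
\mu_{i}(G)\leq\frac{\theta_{i}-1}{2}\quad\text{and}\quad
\mu_{n-i+2}(\oG)\leq\frac{-\theta_{i}-1}{2}.
\]
The slacks in these two inequalities add up to $\delta_{i}$, so $z_{i}$ differs
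from $(|\theta_{i}|-1)/2$ by at most $\delta_{i}$. Consequently,
\[
Y:=\Big(\sum_{i}\left(|\theta_{i}|-\sqrt{n}\right)^{2}\Big)^{1/2}
\leq2X+2\delta\leq2X+2.
\]
In particular, the operator norm of $T$ is at most $\sqrt{n}+Y=O(\sqrt{n})$, and
(\ref{ST}) yields $\Vert S^{2}-T^{2}\Vert_{F}=O(n^{3/4})$. Also
\[
\Vert T^{2}-nP\Vert_{F}=\Big(\sum_{i}(\theta_{i}^{2}-n)^{2}\Big)^{1/2}
\leq Y(2\sqrt{n}+Y).
\]
Thus the matrix $M=S^{2}-nP=S^{2}-nI+J$ satisfies
\begin{equation}
\Vert M\Vert_{F}\leq(\sqrt{n}+Y)^{2}-n+O(n^{3/4}). \label{M}
\end{equation}

We bound $\Vert M\Vert_{F}$ from below by a parity argument. For distinct
vertices $u$ and $v$, let $k_{uv}$ count the other vertices that are adjacent to
exactly one of them. Then
\[
M_{uv}=n-1-2k_{uv}\quad\text{and}\quad k_{uv}\equiv\deg u+\deg v\pmod 2.
\]
If $n$ is even, every off-diagonal entry of $M$ is odd. If $n\equiv3\pmod 4$,
then $M_{uv}\equiv2\pmod 4$ whenever $\deg u$ and $\deg v$ have the same parity,
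which happens for at least $n^{2}/2-n$ ordered pairs. In both cases
$\Vert M\Vert_{F}^{2}\geq n(n-1)$.

Comparing with (\ref{M}), we find that $Y\geq(\sqrt{2}-1-o(1))\sqrt{n}$. Hence,
by (\ref{k2}),
\[
D\geq\frac{X^{2}}{\sqrt{n}}\geq\left(\frac{3-2\sqrt{2}}{4}-o(1)\right)\sqrt{n}.
\]
Since $(3-2\sqrt{2})/4>1/24$, the theorem follows.
\end{proof}

\section{Upper bounds on $m(n)$}

We delete vertices from conference graphs, as Nikiforov \cite{Nik07} did in order
to construct graphs of large energy. We also need a fact about primes, which is a
weak consequence of the results of Baker, Harman and Pintz \cite{BHP97}: for all
sufficiently large $n$, the interval $[n,n+n^{3/5}]$ contains a prime congruent
to $1$ modulo $4$.\bigskip

\begin{proof}[Proof of Theorem \ref{upper}]
Let $H$ be a conference graph of order $q=n+k$, and obtain $G$ from $H$ by
deleting any $k$ vertices. The eigenspace of $H$ for $-(\sqrt{q}+1)/2$ has
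dimension $(q-1)/2$. Its vectors that vanish on the deleted vertices form a
subspace of dimension at least $(q-1)/2-k=(n-1-k)/2$, and they restrict to
eigenvectors of $G$. The same argument applies to $\overline{H}$ and $\oG$. Since
$(\sqrt{q}+1)^{2}\geq(\sqrt{n}+1)^{2}+k$, we obtain
\begin{align*}
s^{-}(G)+s^{-}(\oG)&\geq\frac{(n-1-k)\left((\sqrt{n}+1)^{2}+k\right)}{4}\\
&=(n-1)(r+1)^{2}-\frac{k(2\sqrt{n}+k+2)}{4}.
\end{align*}
Subtracting from $n(n-1)$ gives the first assertion.

For large $n$ we may take $H$ to be a Paley graph with $k\leq n^{3/5}$. Together
with Theorem \ref{main}, this shows that $m(n)=L(n)+O(n^{6/5})$, and the second
assertion follows.
\end{proof}

\section{Concluding remarks}

Theorem \ref{main} determines $m(n)$ whenever a conference graph of order $n$
exists. For the remaining orders we have only the estimates of Theorems
\ref{main}, \ref{gap} and \ref{upper}. The error term in Theorem \ref{upper}
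reflects what is known about gaps between primes, and it may well be far from the
truth.

\begin{problem}
Does $m(n)=L(n)+O(\sqrt{n})$ hold for all $n$?
\end{problem}

The most accessible new orders seem to be those just below the order of a
conference graph. For large orders of this kind, Theorems \ref{gap} and
\ref{upper} place $(m(n)-L(n))/\sqrt{n}$ between $1/24$ and $1/2+o(1)$.

\begin{problem}
Suppose that $n$ is large and that there is a conference graph of order $n+1$. Is
$m(n)$ attained by deleting one of its vertices?
\end{problem}

\end{document}
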